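\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{que}{Question}
\theoremstyle{remark}
\newtheorem{rema}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Analytic counterexamples to the Norton--Sullivan question]
{A short construction of analytic counterexamples to the question of Norton and Sullivan}
\author{Claude}
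\date{Autonomous unpublished manuscript}

\begin{abstract}
Norton and Sullivan asked whether enough regularity of a torus diffeomorphism
forces a semi-conjugacy to a minimal translation, homotopic to the identity, to
be invertible. Wang and Yang proved that it does not, even for real-analytic,
conservative and minimal diffeomorphisms. We give a short, self-contained proof
of their theorem in every dimension $d\geq2$. The semi-conjugacy is an infinite
composition of trigonometric shears. It identifies the points $(0,\dots,0)$ and
$(\frac12,\dots,\frac12)$ because $\frac12=\frac13+\frac19+\frac1{27}+\cdots$.
\end{abstract}

\maketitle

\section{Introduction}

On the circle, smoothness closes the gap between semi-conjugacy and conjugacy.
Poincar\'e showed that an orientation-preserving homeomorphism with irrational
rotation number factors onto the corresponding rotation, and Denjoy \cite{D}
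showed that for a $C^2$ diffeomorphism the factor map is invertible.

On $\T^2$, McSwiggen \cite{McS} found $C^2$ diffeomorphisms that factor onto a
minimal translation and have wandering domains. Norton and Sullivan \cite{NS}
ruled out $C^3$ examples of Denjoy type whose wandering domains are round disks,
and they raised a more general problem.

\begin{que}[Norton--Sullivan]
Suppose that a diffeomorphism $f$ of $\T^2$ is semi-conjugate to a minimal
translation by a map $h$ homotopic to the identity. Does some natural geometric
assumption on $f$, such as smoothness, guarantee that $h$ is a homeomorphism?
\end{que}

Wang and Zhang \cite{WZ} showed that $C^\infty$ smoothness is not sufficient,
and Wang and Yang \cite{WY} showed that analyticity is not sufficient either.
The purpose of this note is to give a simpler proof of the latter result.

\begin{thm}[Wang--Yang]\label{thm:main}
Let $d\geq2$. The torus $\T^d$ carries a minimal real-analytic diffeomorphism
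$f$, preserving Lebesgue measure, with the following two properties. It is
semi-conjugate to a minimal translation by a map homotopic to the identity, and
it is topologically conjugate to no translation.
\end{thm}

The proof in \cite{WY} uses the Anosov--Katok method \cite{AK}. Its conjugacies
come from the analytic approximations of step functions in \cite{BK}. Its
induction keeps track of bounded mean motion and of a sequence of pairs of nearby
points whose orbits separate. The semi-conjugacy is then supplied by a theorem
of J\"ager \cite{J}.

We also obtain $f$ as a limit of maps $H_n^{-1}T_{\alpha_n}H_n$, but we take the
semi-conjugacy to be the uniform limit of the $H_n$ themselves. To exclude a
conjugacy, it is enough that this limit identify one fixed pair of points. For
this it suffices to divide their distance by $3$ at each step, and shears by the
function $3^{-n}\sin^2(\pi qt)$ do so exactly, for every large power $q$ of $3$.
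As a result we need no approximation of step functions, no derivative estimates,
no separating orbits and no appeal to J\"ager's theorem. All dimensions are
treated at once.

Several ingredients come from earlier work. Conjugacies with summable
displacements that bring two points together are used in \cite{WZ,WY}, and in
\cite{WY} they are products of two shears. Treating minimality as a countable
family of open conditions goes back to Fathi and Herman \cite{FH}. Trigonometric
shears serve as analytic conjugacies in the work of Fayad and Saprykina
\cite{FS}. Kocsard and Koropecki \cite{KK} compose a horizontal and a vertical
one, with large amplitudes, to obtain a mixing-like property. B\'eguin,
Crovisier and J\"ager \cite{BCJ} obtain a semi-conjugacy onto a circle rotation
as the limit of one coordinate of the $H_n$. What we add is the exact collapse
of a fixed pair of points (Lemma \ref{lem:shear}), together with its use to
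exclude a conjugacy.

Section 2 fixes the notation and proves two standard lemmas. The shears are
defined in Section 3, and Theorem \ref{thm:main} is proved in Section 4.

\section{Preliminaries}

Fix $d\geq2$ and let $\T^d=\R^d/\Z^d$. We write $|\cdot|$ for the maximum norm
on $\CC^d$ and $e_1,\dots,e_d$ for the standard basis. Composition of maps is
denoted by juxtaposition. For $\alpha\in\R^d$, the symbol $T_\alpha$ stands for
the translation by $\alpha$ of $\CC^d$, $\R^d$ or $\T^d$.

\subsection{Semi-conjugacies}

A homeomorphism $f$ of $\T^d$ is \emph{minimal} if all its forward orbits are
dense. By Kronecker's theorem, $T_\alpha$ is minimal on $\T^d$ exactly when
$\alpha$ is \emph{totally irrational}, that is, when $1$ and the coordinates of
$\alpha$ are linearly independent over $\Q$. Such vectors are dense in $\R^d$.

A \emph{semi-conjugacy} from $f$ to $T_\alpha$ is a continuous surjection
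$h:\T^d\to\T^d$ with $hf=T_\alpha h$. It sends dense orbits to dense orbits, so
$T_\alpha$ is minimal whenever $f$ is.

\begin{lem}\label{lem:rigid}
Let $h$ be a semi-conjugacy, homotopic to the identity, from a minimal
homeomorphism $f$ to $T_\alpha$. If $f$ is topologically conjugate to a
translation, then $h$ is injective.
\end{lem}

\begin{proof}
Write $f=\phi T_\beta\phi^{-1}$ with $\phi$ a homeomorphism, and put
$u(x)=h(\phi(x))-h(\phi(0))$. Then $u(k\beta)=k\alpha$ in $\T^d$ for all
$k\in\Z$. So $u$ is additive on the subgroup generated by $\beta$, which is
dense because $f$ is minimal. By continuity $u$ is a group endomorphism of
$\T^d$, hence is given by an integer matrix. This matrix is also the action of
$u$ on $H_1(\T^d;\Z)$. Since $u$ is homotopic to the homeomorphism $\phi$, the
matrix lies in $\mathrm{GL}(d,\Z)$. Thus $u$ is bijective, and so is $h$.
\end{proof}

\subsection{The analytic topology}

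Let $\cG$ be the group of biholomorphisms $F:\CC^d\to\CC^d$ such that
\begin{equation}\label{eq:G}
F(\R^d)=\R^d,\qquad \det DF\equiv1,\qquad FT_k=T_kF\quad\text{for all }k\in\Z^d.
\end{equation}
Each $F\in\cG$ induces a real-analytic diffeomorphism $f$ of $\T^d$ that
preserves Lebesgue measure. We call $F$ minimal if $f$ is. Give $\cG$ the metric
\[
\dist(F,G)=\sum_{r=1}^{\infty}2^{-r}\min\Big\{1,\ \max_{|z|\leq r}
\big(|F(z)-G(z)|+|F^{-1}(z)-G^{-1}(z)|\big)\Big\},
\]
for which convergence means locally uniform convergence of the maps and of their
inverses.

This metric is complete. Indeed, along a Cauchy sequence the maps and their
inverses converge locally uniformly, and the two limits are inverse to each
other. By Weierstrass's theorem the limits are holomorphic and the derivatives
converge too, so \eqref{eq:G} passes to the limit.

For fixed $H\in\cG$, the map $\alpha\mapsto H^{-1}T_\alpha H$ is continuous from
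$\R^d$ to $\cG$, because $H^{-1}(H(z)\pm\alpha)$ is jointly continuous in
$(z,\alpha)$.

\begin{lem}\label{lem:open}
There are open sets $\cU_1,\cU_2,\ldots\subset\cG$ whose intersection is the set
of minimal elements of $\cG$.
\end{lem}

\begin{proof}
Let $V_1,V_2,\dots$ be a base of nonempty open sets of $\T^d$. Let $\cU_n$
consist of those $F$ for which every forward orbit of $f$ meets $V_n$. The
intersection of the $\cU_n$ is the set of minimal elements. The set
\[
W_n=\{(F,x)\in\cG\times\T^d : f^k(x)\in V_n\text{ for some }k\geq0\}
\]
is open, since each map $(F,x)\mapsto f^k(x)$ is continuous. As $\T^d$ is
compact, $\cU_n=\{F:\{F\}\times\T^d\subset W_n\}$ is open as well.
\end{proof}

\section{The key lemma}

For $n\geq0$, put
\[
t_n=\frac{1}{2\cdot3^{n}},\qquad p_n=(t_n,\dots,t_n)\in\R^d.
\]
Call a vector \emph{triadic} if it belongs to $3^{-m}\Z^d$ for some integer
$m\geq0$. Triadic vectors are dense in $\R^d$.

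\begin{lem}\label{lem:shear}
For every $n\geq1$ and every triadic vector $\beta$, there is $G\in\cG$ such that
\begin{enumerate}
\item $GT_\beta=T_\beta G$;
\item $|G(x)-x|\leq3^{-n}$ for all $x\in\R^d$;
\item $G(0)=0$ and $G(p_{n-1})=p_n$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $q=3^m$ with $m\geq n$ and $q\beta\in\Z^d$. With the convention
$z_{d+1}=z_1$, define
\[
S_i(z)=z-3^{-n}\sin^2(\pi qz_{i+1})\,e_i\quad(1\leq i\leq d),
\qquad G=S_d\cdots S_1 .
\]
Since $d\geq2$, the map $S_i$ changes the $i$-th coordinate by an entire function
of a different coordinate. So it has Jacobian $1$, and its inverse is obtained by
reversing the sign. It preserves $\R^d$ and commutes with the translations by
$q^{-1}\Z^d$. Hence $G\in\cG$ and (1) holds.

Each coordinate of a real point is changed only once, by at most $3^{-n}$. This
gives (2).

Every $S_i$ fixes $0$. Both $qt_{n-1}$ and $qt_n$ are halves of odd integers, so
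\[
\sin^2(\pi qt_{n-1})=\sin^2(\pi qt_n)=1 .
\]
Thus $S_i(x)=x-3^{-n}e_i$ for every $x\in\{t_{n-1},t_n\}^d$. Since
$t_{n-1}-3^{-n}=t_n$, the maps $S_1,\dots,S_d$, applied in turn to $p_{n-1}$,
change its coordinates one at a time from $t_{n-1}$ to $t_n$. This gives (3).
\end{proof}

\section{Proof of the main theorem}

The theorem will follow from Lemma \ref{lem:rigid} and the next statement.

\begin{prop}\label{prop:main}
There are a minimal $F\in\cG$, a vector $\alpha\in\R^d$ and a continuous map
$H:\R^d\to\R^d$ commuting with integer translations, such that
\[
HF=T_\alpha H\ \text{ on }\R^d,\qquad
H(\tfrac12,\dots,\tfrac12)=H(0),\qquad
\sup_{x\in\R^d}|H(x)-x|\leq\tfrac12 .
\]
\end{prop}

\begin{proof}
Start with $H_0=\Id$, $\alpha_0=0$ and $\cB_0=\cG$. For $n\geq1$ we choose
$H_n\in\cG$, $\alpha_n\in\R^d$ and an open ball $\cB_n\subset\cG$ of radius at
most $2^{-n}$, centered at $F_n:=H_n^{-1}T_{\alpha_n}H_n$, so that
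\begin{enumerate}
\item[$(a)_n$] $H_n(0)=0$, $H_n(p_0)=p_n$, and $|H_n-H_{n-1}|\leq3^{-n}$ on $\R^d$;
\item[$(b)_n$] $\overline{\cB_n}\subset\cB_{n-1}\cap\cU_n$, with $\cU_n$ as in
Lemma \ref{lem:open}.
\end{enumerate}

\smallskip
\noindent\textbf{The inductive step.}
The set of $\beta\in\R^d$ with $H_{n-1}^{-1}T_\beta H_{n-1}\in\cB_{n-1}$ is open
and contains $\alpha_{n-1}$. Pick a triadic $\beta$ in it. Let $G$ be given by
Lemma \ref{lem:shear} for $n$ and $\beta$, and set $H_n=GH_{n-1}$. Items (2) and
(3) of the lemma give $(a)_n$, and item (1) gives
\[
H_n^{-1}T_\beta H_n=H_{n-1}^{-1}T_\beta H_{n-1}\in\cB_{n-1}.
\]
Choose a totally irrational $\alpha_n$ so close to $\beta$ that
$F_n\in\cB_{n-1}$. Being conjugate in $\cG$ to $T_{\alpha_n}$, the map $F_n$ is
minimal. So it lies in the open set $\cB_{n-1}\cap\cU_n$, and any small enough
ball $\cB_n$ around it satisfies $(b)_n$.

\smallskip
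\noindent\textbf{The limit.}
The balls $\cB_n$ are nested and their radii tend to $0$, so $F_n$ converges to
some $F\in\cG$. We have $F\in\overline{\cB_n}\subset\cU_n$ for every $n\geq1$,
so $F$ is minimal.

By the conditions $(a)_n$, the maps $H_n$ converge uniformly on $\R^d$. Their
limit $H$ is continuous, commutes with integer translations, and satisfies
\[
H(0)=0,\qquad H(p_0)=\lim_{n\to\infty}p_n=0,\qquad
|H-\Id|\leq\sum_{n\geq1}3^{-n}=\tfrac12 .
\]
Finally, $H_n(F_n(x))-H_n(x)=\alpha_n$ for every $x\in\R^d$. As $H_n\to H$
uniformly and $F_n(x)\to F(x)$, the left side tends to $H(F(x))-H(x)$. Hence
$\alpha_n$ converges to some $\alpha$, and $HF=T_\alpha H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f$ and $h$ be the maps of $\T^d$ induced by $F$ and $H$. Then $f$ is a
minimal real-analytic diffeomorphism preserving Lebesgue measure, and
$hf=T_\alpha h$. The homotopy $(1-s)\Id+sH$ descends to $\T^d$, so $h$ is
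homotopic to the identity. In particular $h$ has degree one and is surjective.
Thus $h$ is a semi-conjugacy, and $T_\alpha$ is minimal because $f$ is.

The points $0$ and $(\frac12,\dots,\frac12)$ are distinct in $\T^d$ and have the
same image under $h$. By Lemma \ref{lem:rigid}, $f$ is not topologically
conjugate to any translation.
\end{proof}

\begin{rema}
As in \cite{WY}, the map $f$ is a totally irrational pseudo-rotation with bounded
mean motion. Indeed, $HF^k=T_{k\alpha}H$ and $|H-\Id|\leq\frac12$ give
\[
|F^k(x)-x-k\alpha|\leq1\qquad\text{for all }x\in\R^d,\ k\in\Z .
\]
Moreover, the lifts of $f$ and $f^{-1}$ are entire, so a single example is
analytic on complex strips of every width.
\end{rema}

\end{document}
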